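\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\LL}{\mathcal L}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\kk}{\mathbf k}
\newcommand{\cyc}{\mathrm{cyc}}

\begin{document}

\title[A dilogarithm identity on Hitchin components]{A dilogarithm identity on Hitchin components and quasi-Fuchsian spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Luo--Tan identity for closed hyperbolic surfaces holds for every H\"older solution of the dilogarithm's functional equations on the circle at infinity. As a result, it extends to the Hitchin components of all split real simple Lie groups, to all quasi-Fuchsian groups, and to an open set of representations in $\PGL(n,\CC)$ for every $n$.
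\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
The identities of McShane \cite{McS}, Mirzakhani \cite{Mir}, Tan--Wong--Zhang \cite{TWZ}, Basmajian \cite{Bas} and Bridgeman \cite{Br} concern hyperbolic surfaces with a cusp, a cone point or a boundary. Luo and Tan \cite{LT} found an identity for every closed hyperbolic surface $F$. It writes $4\pi^2|\chi(F)|$ as a sum of dilogarithms indexed by the 3-holed spheres and 1-holed tori in $F$. Hu and Tan \cite{HT} recast it as a sum over 3-holed spheres alone, and Doan, Parlier and Tan \cite{DPT} studied its terms.

McShane's identity is known to hold well beyond Fuchsian groups. It was extended to quasi-Fuchsian groups in \cite{Bow,AMS}, and to Hitchin and positive representations by Labourie--McShane \cite{LM} and Huang--Sun \cite{HS}. Vlamis and Yarmola \cite{VY} extended Basmajian's identity to Hitchin representations. To our knowledge, the Luo--Tan identity has been known only for Fuchsian groups. Its proof follows geodesics until they cross themselves and integrates the Liouville measure, so it needs a hyperbolic surface. The purpose of this paper is to remove this restriction.

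Throughout, $F$ is a closed oriented surface of genus at least $2$, with an auxiliary hyperbolic metric, and $\Gamma=\pi_1(F)$. Let $G$ be the group of real points of a split simple adjoint group. A representation $\Gamma\to G$ is \emph{Hitchin} if it can be deformed to a Fuchsian representation into a principal $\mathrm{PSL}(2,\RR)$. Let $I_G$ be the Dynkin index of the principal $\mathfrak{sl}_2$. For $G=\PGL(n,\RR)$ it equals $\binom{n+1}{3}$. In \S\ref{ss:flags} we define a connected open set $\QQ_n$ of representations $\Gamma\to\PGL(n,\CC)$ which contains the Hitchin representations. The set $\QQ_2$ is the whole quasi-Fuchsian space.

\begin{thm}\label{thm:main}
For every Hitchin representation $\rho:\Gamma\to G$,
\begin{equation}\label{eq:main}
\sum_P f_\rho(P)+\sum_T g_\rho(T)=4\pi^2 I_G\,|\chi(F)|,
\end{equation}
where $P$ and $T$ run over the embedded 3-holed spheres and 1-holed tori in $F$ with geodesic boundary. Here $f_\rho(P)$ is a finite combination of Rogers dilogarithms, determined by $\rho|_{\pi_1(P)}$, and $g_\rho(T)$ is a series of such terms over the simple closed curves in $T$, determined by $\rho|_{\pi_1(T)}$. All the series converge absolutely.

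The identity for $\PGL(n,\RR)$ also holds for every $\rho\in\QQ_n$, with the branches fixed in \S\ref{ss:flags}. In particular, the Luo--Tan identity holds, with complex lengths, for every quasi-Fuchsian representation of $\Gamma$.
\end{thm}

We deduce this from a statement in which no representation appears. A \emph{Rogers cocycle} is a $\Gamma$-invariant function of four points on the circle at infinity which satisfies the five-term relation, the reflection relation with some constant $\kappa$, and a H\"older bound (Definition \ref{def:cocycle}). In \S\ref{ss:functions} we attach functions $f_\Lambda$ and $g_\Lambda$ to each Rogers cocycle $\Lambda$.

\begin{thm}\label{thm:cocycle}
For every Rogers cocycle $\Lambda$ with constant $\kappa$,
\[
\sum_P f_\Lambda(P)+\sum_T g_\Lambda(T)=24\,\kappa\,|\chi(F)|.
\]
These series, and those defining $g_\Lambda(T)$, converge absolutely.
\end{thm}

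\noindent Remarks:
\begin{enumerate}
\item The Luo--Tan identity is the case of \eqref{eq:main} with $G=\PGL(2,\RR)$. We use it, for the auxiliary metric, in the proof.
\item The terms of \eqref{eq:main} do not depend on the auxiliary metric and are permuted by the mapping class group. They are not constructed as volumes, and we do not claim that they are positive.
\item For $\PGL(n)$ the terms are given by the closed formulas of \S2. For the other groups their construction relies on the cluster coordinates of Goncharov and Shen \cite{GS}.
\item We do not treat the higher Teichm\"uller spaces of non-split groups.
\end{enumerate}

\subsection{Basic idea of the proof}
Each dilogarithm in the Luo--Tan identity is the dilogarithm of a cross ratio of four fixed points of $\Gamma$. So the left-hand side makes sense for any Rogers cocycle, and it is linear in the cocycle. We prove that every Rogers cocycle is a multiple of the classical one plus the coboundary of a H\"older function $\beta$ of ideal triangles. For a coboundary, the term of a 3-holed sphere $P$ splits into three parts, one for each boundary curve. Each part is the increment, across the McShane gaps of $P$, of a function on that curve built from $\beta$. The gaps fill the curve up to a very small set, so the increments along each curve add up to zero. Coboundaries therefore contribute nothing.

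\subsection{Extension to surfaces with boundary}
Let $\Sigma\subset F$ be a compact connected subsurface with geodesic boundary and $\chi(\Sigma)\le-2$. In \S\ref{ss:functions} we define a function $f^\Sigma_\Lambda$, which differs from $f_\Lambda$ only on the 3-holed spheres meeting $\partial\Sigma$.

\begin{thm}\label{thm:boundary}
For every Rogers cocycle $\Lambda$ with constant $\kappa$,
\[
\sum_{P\subset\Sigma} f^\Sigma_\Lambda(P)+\sum_{T\subset\Sigma} g_\Lambda(T)=24\,\kappa\,|\chi(\Sigma)|,
\]
and the series converge absolutely.
\end{thm}

A Hitchin representation of a bordered surface in $\PGL(n,\RR)$ extends to one of its double \cite[\S9]{LM}, so the theorem applies to it.

\subsection{Plan of the paper}
Section 2 contains the definitions. In section 3 we decompose an arbitrary Rogers cocycle. In section 4 we relate coboundaries to gaps and prove Theorems \ref{thm:cocycle} and \ref{thm:boundary}. In section 5 we construct the cocycle of a representation, which gives Theorem \ref{thm:main}. The letter $K$ denotes constants which may change from line to line.

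\section{Definitions of the functions}

\subsection{The Rogers dilogarithm and Rogers cocycles}
The Rogers dilogarithm is
\[
\LL(z)=\Li(z)+\tfrac12\log z\,\log(1-z),\qquad \Li(z)=\sum_{k\ge1}z^k/k^2 .
\]
Write $F=\Gamma\backslash\HH$ and let $C=\RR\cup\{\infty\}$ be the circle at infinity. A tuple of distinct points of $C$ is \emph{positive} if it is in increasing cyclic order. Recall that $\Gamma$ acts cocompactly on distinct triples. The cross ratio
\[
r(x_0,x_1,x_2,x_3)=\frac{(x_1-x_0)(x_3-x_2)}{(x_2-x_0)(x_3-x_1)}
\]
of a positive quadruple lies in $(0,1)$, and a cyclic shift changes $r$ to $1-r$. For a function $\phi$ of $k$ points, put $\delta\phi(x_0,\dots,x_k)=\sum_i(-1)^i\phi(x_0,\dots,\widehat{x_i},\dots,x_k)$.

\begin{defn}\label{def:cocycle}
A \emph{Rogers cocycle} with constant $\kappa\in\CC$ is a continuous $\Gamma$-invariant complex function $\Lambda$ on positive quadruples such that
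\begin{itemize}
\item[(R1)] $\delta\Lambda=0$ on positive quintuples;
\item[(R2)] $\Lambda(x_0,x_1,x_2,x_3)+\Lambda(x_1,x_2,x_3,x_0)=\kappa$;
\item[(R3)] $|\Lambda|\le Kr^\alpha$ for some $K$ and some $\alpha\in(0,1)$.
\end{itemize}
\end{defn}

By (R2) and cocompactness, it is enough to check (R3) for small $r$. The \emph{classical cocycle} is $\LL\circ r$, with $\kappa=\pi^2/6$. For it, (R1) and (R2) are the five-term and reflection relations. This cohomological view of $\LL$ is well known; see \cite{BM,HO}.

\subsection{Invariants of 3-holed spheres}\label{ss:pants}
Consider 3-holed spheres $P$ in $F$ with geodesic boundary and embedded interior. Either $P$ is embedded, or $P=P_A$ is obtained by cutting a 1-holed torus $T$ along an interior simple closed geodesic $A$.

Lift one of the two right-angled hexagons of $P$ to $\HH$. Three of its sides lie on the axes of elements $a,b,c\in\Gamma$ representing $\partial P$. We choose them so that the repelling and attracting fixed points form a positive tuple $(a^-,a^+,b^-,b^+,c^-,c^+)$. Then $cba=1$, and so
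\begin{equation}\label{eq:bprime}
a^{-1}b^\pm=cb^\pm .
\end{equation}
Here $cb^\pm$ means the image of the point $b^\pm$ under $c$. Define
\begin{align*}
M(a,b)&=\Lambda(a^-,a^+,b^-,b^+),\qquad B(a,b)=\Lambda(ab^-,ab^+,b^-,b^+),\\
La(a,b)&=\frac12\sum_{\epsilon=\pm}\Big(\Lambda(a^\epsilon,ab^-,b^-,b^+)+\Lambda(b^-,b^+,a^{-1}b^+,a^\epsilon)\Big)-M(a,b),
\end{align*}
and use the same formulas for all six ordered pairs from $\{a,b,c\}$. All these quadruples are positive. Each pair is determined up to conjugation by the shortest arc joining the two boundary components, so the values do not depend on the hexagon or its lift. By (R2) and \eqref{eq:bprime}, $M(a,b)=M(b,a)$ and $B(a,b)=B(c,b)$. Put
\[
H_b(P)=B(a,b)+La(a,b)+La(c,b),
\]
and define $H_c(P)$ and $H_a(P)$ by cyclic permutation.

\subsection{The main functions and the Luo--Tan identity}\label{ss:functions}
We define
\begin{align}
f_\Lambda(P)&=24\kappa-8\big(M(a,b)+M(b,c)+M(c,a)+H_a+H_b+H_c\big),\label{eq:f}\\
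g_\Lambda(T)&=24\kappa-8\sum_{A}H_{\partial T}(P_A),\label{eq:g}
\end{align}
where $A$ runs over the interior simple closed geodesics of $T$. If $P\subset\Sigma$ and $J$ is the set of boundary components of $P$ lying in $\partial\Sigma$, put
\[
f^\Sigma_\Lambda(P)=f_\Lambda(P)+8\sum_{b\in J}H_b(P)+8\sum_{\{a,b\}\subset J}M(a,b).
\]
The last sum has one term if $|J|=2$ and is empty otherwise.

Let us evaluate these for the classical cocycle. Normalize $a^-=\infty$, $a^+=0$ and $b^+=1$. Then $a(z)=xz$ and $b^-=y$, with $x=e^{-l}$ and $y=\tanh^2(m/2)$, where $l$ is the length of $a$ and $m$ is the distance between the two axes. Computing the cross ratios and using the reflection relation, we get
\begin{gather*}
M(a,b)=\LL(1-y),\qquad B(a,b)=\LL\Big(\frac{x(1-y)^2}{y(1-x)^2}\Big),\\
La(a,b)=\LL(y)-\LL\Big(\frac{1-x}{1-xy}\Big)+\LL\Big(\frac{1-y}{1-xy}\Big).
\end{gather*}
These are the two Bridgeman terms and the lasso function of \cite[\S2]{LT}. Thus $f_\Lambda$, $g_\Lambda$ and $f^\Sigma_\Lambda$ become the functions called $f$, $g$ and $\hat f,\bar f$ there. Theorems 1.1 and 1.2 of the arXiv version of \cite{LT} read as follows.

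\begin{thm}[Luo--Tan]\label{thm:LT}
Theorems \ref{thm:cocycle} and \ref{thm:boundary} hold for $\Lambda=\LL\circ r$. In this case all the series have non-negative terms.
\end{thm}

\subsection{The dilogarithm of four flags}\label{ss:flags}
Write $E^k$ for the $k$-dimensional space of a complete flag $E$ in $\CC^n$. A tuple of flags $(E_i)$ is \emph{generic} if $\sum E_i^{k_i}$ is direct whenever $\sum k_i\le n$. Take a generic quadruple and $\kk=(k_0,\dots,k_3)$ with $k_i\ge0$ and $|\kk|=\sum k_i=n-2$. The spaces $E_i^{k_i+1}$ give four distinct points on the projective line $\mathbb P(\CC^n/\sum E_i^{k_i})$. Let $z_\kk\in\CC\setminus\{0,1\}$ be their cross ratio.

A Borel Anosov representation $\rho:\Gamma\to\PGL(n,\CC)$ has a continuous equivariant limit map $\xi$ from $C$ to the flag variety, and $\xi(\gamma^+)$ is the attracting flag of $\rho(\gamma)$ \cite{Lab,GW}. Consider those $\rho$ for which $\xi$ takes distinct quadruples to generic ones. Hitchin representations are of this kind by Labourie's theorem \cite{Lab}. We let $\QQ_n$ be the connected component of this set which contains them. For $n=2$, Anosov means quasi-Fuchsian and genericity is automatic.

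For $\rho\in\QQ_n$ define
\begin{equation}\label{eq:flag}
\Lambda_\rho(x_0,x_1,x_2,x_3)=\sum_{|\kk|=n-2}\LL\Big(z_\kk\big(\xi(x_0),\xi(x_1),\xi(x_2),\xi(x_3)\big)\Big).
\end{equation}
The branches are chosen as follows. As $x_0$ slides from $x_1$ to $x_3$, keeping the quadruple positive, $z_\kk$ traces a path in $\CC\setminus\{0,1\}$ from $0$ to $1$ (Lemma \ref{lem:decay}). Continue the principal branches of $\Li(z)$ and $\log(1-z)$ from the start of this path, and that of $\log z$ from its end. If $\rho$ is real, the path lies in $(0,1)$ and we get the usual real function $\LL$.

The sum \eqref{eq:flag} goes back to Goncharov \cite{Gon}; see also \cite{FG,GTZ,BBI}. For other groups $G$, the function $\Lambda_\rho$ is defined in \S\ref{ss:split}. In all cases, $f_\rho$ and $g_\rho$ are given by \eqref{eq:f} and \eqref{eq:g} with $\Lambda=\Lambda_\rho$.

\section{Decomposing a Rogers cocycle}

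\begin{prop}\label{prop:primitive}
Every Rogers cocycle can be written as
\[
\Lambda=\frac{6\kappa}{\pi^2}\,\LL\circ r+\delta\beta,
\]
where $\beta$ is an alternating $\Gamma$-invariant function on distinct triples which is locally $\eta$-H\"older for some $\eta>0$.
\end{prop}

The proof turns the cocycle into differential forms, as in the van Est isomorphism, and integrates them over ideal triangles, as Barge and Ghys \cite{BG} do in degree two.

\begin{proof}
After subtracting the first term we may assume $\kappa=0$. By (R2), $\Lambda$ then extends to an alternating function on distinct quadruples, and $\delta\Lambda=0$ on all distinct quintuples. Also $|\Lambda|\le K\min(r,1-r)^\alpha$ on positive quadruples.

For $p\in\HH$, let $|x-y|_p$ be the chordal distance on $C$ in the disc model centered at $p$. By Ptolemy's relation, $\min(r,1-r)$ is the smallest of the three products of opposite chords divided by the largest. Hence $\Lambda$ is bounded and, for all $p$ and all distinct points,
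\begin{equation}\label{eq:chord}
|\Lambda(x,y,z,w)|\le K\left(\frac{|x-y|_p\,|z-w|_p}{|x-z|_p\,|y-w|_p}\right)^{\alpha}.
\end{equation}

\smallskip\noindent\emph{Step 1: differential forms.}
Let $m=m_p$ be the visual probability measure on $C$ seen from $p$. Its derivative $Vm$ along a tangent vector $V$ at $p$ has total mass $0$, and $|Vm|\le|V|\,m$. A measure written as an argument of $\Lambda$ means that this variable is integrated. Define a smooth function, 1-form and 2-form on $\HH$ by
\begin{gather*}
\phi_{xyz}=\Lambda(m,x,y,z),\qquad \theta_{xy}(V)=\Lambda(Vm,m,x,y),\\
\Omega_x(V,W)=2\Lambda(m,Vm,Wm,x).
\end{gather*}
Note that $d\theta_{xy}(V,W)=-2\Lambda(Vm,Wm,x,y)$. Integrate $\delta\Lambda=0$ against $m$, against $m\otimes Vm$, and against $m\otimes Vm\otimes Wm$ in the first variables. A term which omits a measure of mass $0$ vanishes, and we obtain
\begin{equation}\label{eq:descent}
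\delta\phi=\Lambda,\qquad d\phi_{xyz}=\theta_{xy}+\theta_{yz}+\theta_{zx},\qquad d\theta_{xy}=\Omega_x-\Omega_y ,
\end{equation}
where $\delta$ acts on the subscripts. All these forms are uniformly bounded. Since $\alpha<1$, the integral $\int|x-w|_p^{-\alpha}\,dm_p(w)$ is a finite constant. So \eqref{eq:chord} gives, at each point $p$,
\begin{equation}\label{eq:forms}
|\theta_{xy}|+|\Omega_x-\Omega_y|\le K|x-y|_p^\alpha,\qquad
|\phi_{xyz}|+|d\phi_{xyz}|\le K\frac{|x-y|_p^\alpha}{|x-z|_p^\alpha}.
\end{equation}

\smallskip\noindent\emph{Step 2: the primitive.}
Write $[p,x,y]$ for the oriented geodesic triangle with these vertices. Put
\begin{equation}\label{eq:Phi}
\Phi(x,y,z)=\phi_{xyz}(p)+\sum_{\cyc}\int_p^x\theta_{yz}-\sum_{\cyc}\int_{[p,x,y]}(\Omega_x+\Omega_y),
\end{equation}
with sums over the cyclic permutations of $(x,y,z)$. The line integrals are taken along geodesic rays. They converge by \eqref{eq:forms}, since $|y-z|_q$ decays exponentially as $q$ moves along a ray to $x$. The function $\Phi$ is alternating.

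We claim that $\Phi$ does not depend on $p$. Replace $p$ by $p'$. By \eqref{eq:descent} and Stokes' theorem, the first two terms of \eqref{eq:Phi} together increase by
\[
\sum_{\cyc}\Big(\int_p^{p'}+\int_{p'}^x-\int_p^x\Big)\theta_{yz}=\sum_{\cyc}\int_{[p,p',x]}(\Omega_y-\Omega_z).
\]
Stokes' theorem applies at the ideal vertex because the forms are bounded. Since $[p',x,y]-[p,x,y]=[p,p',x]-[p,p',y]$, the last sum in \eqref{eq:Phi} increases by
\[
\sum_{\cyc}\int_{[p,p',x]}\big((\Omega_x+\Omega_y)-(\Omega_z+\Omega_x)\big),
\]
which is the same amount. This proves the claim. The construction is equivariant, so $\Phi$ is $\Gamma$-invariant.

Next we compute $\delta\Phi(x_0,\dots,x_3)$ with $p$ fixed. The first term of \eqref{eq:Phi} contributes $\Lambda$. The third is the coboundary of a function of pairs and contributes $0$. Let $\phi_i$ be $\phi$ with the three subscripts other than $x_i$. It tends to $(-1)^i\Lambda(x_0,\dots,x_3)$ at $x_i$, because $m_q$ tends to the point mass at $x_i$. Collecting the integrals along each ray, we see that the second term contributes
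\[
-\sum_{i=0}^3(-1)^i\int_p^{x_i}d\phi_i=-4\Lambda+\delta\phi(p)=-3\Lambda .
\]
Thus $\delta\Phi=-2\Lambda$, and we take $\beta=-\Phi/2$.

\smallskip\noindent\emph{Step 3: regularity.}
Fix $p$, and consider two triples at small distance $\varepsilon$ in a compact set of distinct triples. We may assume that they differ in one entry, with $x$ replaced by $x'$. By \eqref{eq:descent},
\[
\phi_{x'yz}-\phi_{xyz}=\Lambda(x,x',y,z)-\phi_{xx'z}+\phi_{xx'y},\qquad
\theta_{x'y}-\theta_{xy}=d\phi_{xx'y}-\theta_{xx'}.
\]
So the first term of \eqref{eq:Phi} changes by $O(\varepsilon^\alpha)$.

Let $D$ be the ball of radius $R=\frac\alpha4\log\frac1\varepsilon$ about $p$. The parts of the line and area integrals outside $D$ are $O(e^{-\alpha R})$ and $O(e^{-R})$. For $q\in D$, the distances $|\cdot|_q$ and $|\cdot|_p$ agree up to a factor $e^R$. Hence, by \eqref{eq:forms}, changing the subscript $x$ to $x'$ changes $\theta$ and $\Omega$ on $D$ by $O(e^{2R}\varepsilon^\alpha)$. Moving the vertex $x$ to $x'$ displaces the rays and sides inside $D$ by $O(e^R\varepsilon)$, and they sweep out an area $O(e^{2R}\varepsilon)$. This changes the integrals by $O(e^{2R}\varepsilon)$, using Stokes' theorem for the ray. Altogether $\Phi$ changes by $O(e^{-\alpha R}+e^{3R}\varepsilon^\alpha)=O(\varepsilon^{\alpha^2/4})$.
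\end{proof}

\section{Identifying the terms with McShane gaps}

The functions $f_\Lambda$, $g_\Lambda$, $f_\Lambda^\Sigma$ and the constant $\kappa$ are linear in $\Lambda$. By Theorem \ref{thm:LT} and Proposition \ref{prop:primitive}, it suffices to prove Theorems \ref{thm:cocycle} and \ref{thm:boundary} when $\Lambda=\delta\beta$ and $\kappa=0$. We assume this throughout the section.

\subsection{The terms of a coboundary}
Let $a\in\Gamma$ represent a simple closed geodesic, of length $l_a$. The points $z$ with $(a^-,a^+,z)$ positive form an arc of $C$, which lies on one side of the axis. We therefore call the conjugacy class of $a$ a \emph{side}; the other side is $a^{-1}$. Orthogonal projection to the axis identifies the quotient of the arc by $\langle a\rangle$ with a circle $S_a$ of length $l_a$, which we orient as $C$. Define two functions on $S_a$ by
\[
u_a(z)=\beta(a^-,a^+,z),\qquad w_a(z)=\tfrac12\beta(a^-,az,z)+\tfrac12\beta(a^+,az,z)-u_a(z).
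\]
For a function $h$ on $S_a$, write $h[b]=h(b^+)-h(b^-)$.

\begin{lem}\label{lem:terms}
With $a,b,c$ as in \S\ref{ss:pants},
\[
M(a,b)=u_a[b]+u_b[a],\qquad H_b=w_a[b]+w_c[b]-u_b[a]-u_b[c].
\]
\end{lem}

\begin{proof}
The first formula is the definition of $\delta\beta$. For the second, invariance of $\beta$ under $a$ and under cyclic permutations gives
\begin{align*}
\Lambda(a^\epsilon,ab^-,b^-,b^+)&=\beta(ab^-,b^-,b^+)-\beta(a^\epsilon,b^-,b^+)\\
&\qquad+\beta(a^\epsilon,ab^-,b^+)-\beta(a^\epsilon,ab^-,b^-),\\
\Lambda(b^-,b^+,a^{-1}b^+,a^\epsilon)&=\beta(a^\epsilon,ab^+,b^+)-\beta(a^\epsilon,ab^-,b^+)\\
&\qquad+\beta(a^\epsilon,b^-,b^+)-\beta(ab^-,ab^+,b^+).
\end{align*}
Add these, average over $\epsilon$ and subtract $M(a,b)$. The result is
\[
La(a,b)=w_a[b]-u_b[a]+N(a,b),
\]
where $N(a,b)=\beta(ab^-,b^-,b^+)-\beta(ab^-,ab^+,b^+)$. The same holds for the pair $(c,b)$. Let $d^\pm$ be the points \eqref{eq:bprime}. Then
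\begin{align*}
N(a,b)&=\beta(b^-,d^-,d^+)-\beta(b^-,b^+,d^+),\\
N(c,b)&=\beta(b^-,b^+,d^-)-\beta(b^+,d^-,d^+).
\end{align*}
Their sum is $-\delta\beta(b^-,b^+,d^-,d^+)=-B(a,b)$, and the formula follows.
\end{proof}

The next lemma will allow us to rearrange the series. The point is that $w_a$ is small when $a$ is long.

\begin{lem}\label{lem:w}
The functions $u_a$ and $w_a$ are $\eta$-H\"older on $S_a$ with a constant $K$ independent of $a$, and $|w_a|\le Ke^{-\eta l_a}$.
\end{lem}

\begin{proof}
Since $\Gamma$ is cocompact in $\mathrm{PSL}(2,\RR)$, the functions $\beta\circ\sigma$, $\sigma\in\mathrm{PSL}(2,\RR)$, are uniformly bounded and uniformly $\eta$-H\"older on each compact set of distinct triples. Let $\sigma$ take $(\infty,0,1)$ to $(a^-,a^+,z)$, and put $x=e^{-l_a}$. The point at distance $t$ from $z$ in $S_a$ is $z_t=\sigma(e^t)$. We have $u_a(z_t)=\beta\circ\sigma(\infty,0,e^t)$ and
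\[
w_a(z_t)=\tfrac12\beta\circ\sigma(\infty,xe^t,e^t)+\tfrac12\beta\circ\sigma(e^t/x,0,e^t)-\beta\circ\sigma(\infty,0,e^t).
\]
The systole of $F$ bounds $x$ away from $1$. So for $|t|\le1$ these triples stay in a fixed compact set and are uniformly Lipschitz in $t$. The first two are within $O(x)$ of the third.
\end{proof}

\subsection{Gaps}\label{ss:gaps}
Fix a side $a$. Let $P$ be a 3-holed sphere, embedded or not, adjacent to this side, with generators $a,b,c$. Put $L(P)=l_a+l_b+l_c$. The arcs $[b^-,b^+]$ and $[c^-,c^+]$ project to disjoint intervals of $S_a$, the \emph{shadows} of $b$ and $c$.

The \emph{gap} $G_a(P)$ is the complement in $S_a$ of the two shadows, with one exception. If $P=P_A$ and $a$ is a side of $A$, we remove only the shadow of $\partial T$. We need the geometric form of the McShane--Mirzakhani identity, applied to $F$ cut along $a$; see \cite[\S4]{Mir}, \cite{TWZ} or \cite[\S4.2]{BT}.

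\begin{thm}[McShane, Mirzakhani]\label{thm:gaps}
For each side $a$, the gaps $G_a(P)$ are pairwise disjoint and their union has full measure in $S_a$. The complement of the two shadows, and the shadow of $b$, have lengths
\[
2\log\frac{1+e^{l_a-L(P)/2}}{1+e^{-L(P)/2}}
\quad\text{and}\quad
\log\frac{\cosh\frac{l_c}2+\cosh\frac{l_a+l_b}2}{\cosh\frac{l_c}2+\cosh\frac{l_a-l_b}2}.
\]
\end{thm}

These lengths are at most $2e^{l_a-L(P)/2}$ and $e^{l_a+l_b-L(P)/2}$. The shadow of $b$ belongs to the gap only when $l_b=l_a$. So in all cases
\begin{equation}\label{eq:gap}
|G_a(P)|\le Ke^{2l_a-L(P)/2}.
\end{equation}
The number of simple closed geodesics grows polynomially with length \cite{BS}. Hence there is a $d$ such that
\begin{equation}\label{eq:count}
\#\{P: L(P)\le R\}\le KR^d .
\end{equation}

For a function $h$ on $S_a$, let $\Delta_Ph$ be the sum of its increments over the one or two intervals of $G_a(P)$. Thus $\Delta_Ph=-h[b]-h[c]$ in general, and $\Delta_Ph=-h[\partial T]$ in the exceptional case.

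\begin{lem}\label{lem:telescope}
If $h$ is $\eta$-H\"older on $S_a$, then $\sum_P\Delta_Ph$ converges absolutely to $0$.
\end{lem}

\begin{proof}
Absolute convergence follows from \eqref{eq:gap} and \eqref{eq:count}. Remove from $S_a$ the gaps with $L(P)\le R$. There remain $O(R^d)$ closed intervals. By Theorem \ref{thm:gaps}, their total length is that of the other gaps, which is $O(e^{-R/3})$. The increments of $h$ around the whole circle add up to $0$. Therefore $\sum_{L(P)\le R}\Delta_Ph=O(R^de^{-\eta R/3})$, and this tends to $0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cocycle}}
By Lemma \ref{lem:w} and \eqref{eq:gap},
\[
|\Delta_Pw_a|\le K\min\big(e^{-l_a},\,e^{2l_a-L(P)/2}\big)^\eta\le Ke^{-\eta L(P)/6},
\]
with $K$ independent of $a$ and $P$. By \eqref{eq:count}, the double series $\sum_a\sum_P\Delta_Pw_a$ converges absolutely.

If $P$ is embedded, Lemma \ref{lem:terms} and \eqref{eq:f} give
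\begin{equation}\label{eq:fgap}
f_\Lambda(P)=8(\Delta_Pw_a+\Delta_Pw_b+\Delta_Pw_c),
\end{equation}
because the terms in $u$ cancel.

Now let $T$ be a 1-holed torus. Let $c$ be the side of $\partial T$ facing $T$, and let $a,b$ be the two sides of $A\subset T$. By Lemma \ref{lem:terms},
\[
-H_c(P_A)=\Delta_{P_A}w_a+\Delta_{P_A}w_b-\Delta_{P_A}u_c .
\]
The $P_A$ are all the 3-holed spheres adjacent to the side $c$. So $\sum_A\Delta_{P_A}u_c=0$ by Lemma \ref{lem:telescope}. Hence \eqref{eq:g} converges absolutely, and
\begin{equation}\label{eq:ggap}
g_\Lambda(T)=8\sum_A(\Delta_{P_A}w_a+\Delta_{P_A}w_b).
\end{equation}

Consider the terms of \eqref{eq:fgap} and \eqref{eq:ggap} as $P$ and $T$ vary. If $a$ is the inner side of the boundary of a 1-holed torus, no term $\Delta_Pw_a$ occurs. For any other side $a$, each $\Delta_Pw_a$ occurs exactly once. Summing over these other sides,
\[
\sum_Pf_\Lambda(P)+\sum_Tg_\Lambda(T)=8\sum_a\sum_P\Delta_Pw_a ,
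\]
with absolute convergence. Each inner sum vanishes by Lemma \ref{lem:telescope}. \qed

\subsection{Surfaces with boundary}
To prove Theorem \ref{thm:boundary}, use only the sides and 3-holed spheres in $\Sigma$, and count the shadows of components of $\partial\Sigma$ as part of the gaps. Theorem \ref{thm:gaps} holds with this convention, by the same references applied to $\Sigma$ cut along $a$. So does \eqref{eq:gap}, with $K$ depending on the length of $\partial\Sigma$. A gap which is the whole circle has increment $0$. Lemma \ref{lem:terms} now gives
\begin{align*}
f^\Sigma_\Lambda(P)&=-8\sum_{a}\ \sum_{b\ne a,\ b\notin J}w_a[b]-8\sum_{a\in J}\sum_{b\notin J}u_a[b]\\
&=8\sum_a\Delta_Pw_a+8\sum_{a\in J}\Delta_Pu_a,
\end{align*}
where $a$ and $b$ run over the boundary components of $P$. Formula \eqref{eq:ggap} is unchanged, since $\partial T\not\subset\partial\Sigma$. The terms in $w$ sum to $0$ as before. The terms in $u$ sum to $0$ by Lemma \ref{lem:telescope}, applied to each of the finitely many components of $\partial\Sigma$. \qed

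\section{Constructing the cocycle of a representation}

Theorem \ref{thm:main} follows from Theorem \ref{thm:cocycle} and Propositions \ref{prop:pgl} and \ref{prop:split} below.

\subsection{Representations in $\PGL(n,\CC)$}
We use the following standard facts \cite{Lab,GW}. Borel Anosov representations form an open set, and $\xi(x)$ is jointly continuous in $(\rho,x)$. The lines
\[
\ell_k=\xi^k(x_1)\cap\xi^{n-k+1}(x_3)
\]
split $\CC^n$ along the geodesic from $x_3$ to $x_1$. The resulting line bundles $\mathrm{Hom}(\ell_k,\ell_{k+1})$ over the unit tangent bundle of $F$ are exponentially contracted by the backward geodesic flow, with constants locally uniform in $\rho$.

\begin{lem}\label{lem:decay}
The set $\QQ_n$ is open. Locally uniformly in $\rho\in\QQ_n$, there is an $\alpha>0$ such that $z_\kk=O(r^\alpha)$ as $r\to0$ and $1-z_\kk=O((1-r)^\alpha)$ as $r\to1$.
\end{lem}

\begin{proof}
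By cocompactness, $\xi$ takes distinct triples to generic ones for all $\rho$ near a given point of $\QQ_n$. Take such a $\rho$ and a positive quadruple with $r\le1/2$, and put $E_i=\xi(x_i)$.

For $j=0,2$, write a generator of $E_j^1$ as $\sum_ke_k^{(j)}$ with $e^{(j)}_k\in\ell_k$. By genericity $e^{(j)}$ is a basis. By cocompactness, the triple $(E_1,E_j,E_3)$ written in this basis lies in a fixed compact set of generic triples. The projections of $x_2$ and $x_0$ to the geodesic from $x_3$ to $x_1$ occur in this order, at distance $\log((1-r)/r)$. So if $e^{(0)}_k=h_ke^{(2)}_k$, the contraction property says that $|h_{k+1}/h_k|\le Kr^\alpha$.

The space $E_0^i+E_1^j$ is the graph of a map $E_1^{i+j}\to E_3^{n-i-j}$ whose matrix in the basis $e^{(0)}$ is bounded. Passing to $e^{(2)}$ multiplies each entry by some $h_l/h_k$ with $l>k$. Hence, in the basis $e^{(2)}$,
\begin{equation}\label{eq:close}
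E_0^i+E_1^j\ \text{ is within $O(r^\alpha)$ of }\ E_1^{i+j}.
\end{equation}
As $(E_1,E_2,E_3)$ is uniformly generic in this basis, the quadruple of flags is generic for small $r$. By a cyclic shift, it is generic for $r$ near $1$. The remaining quadruples form a compact set modulo $\Gamma$. So genericity of all quadruples is an open condition on $\rho$, and $\QQ_n$ is open.

The number $z_\kk$ is the cross ratio of the four hyperplanes $\Pi_i=E_i^{k_i+1}+\sum_{j\neq i}E_j^{k_j}$ in their pencil. Put $k=k_0+k_1$. By \eqref{eq:close}, both $\Pi_0$ and $\Pi_1$ are within $O(r^\alpha)$ of $E_1^{k+1}+E_2^{k_2}+E_3^{k_3}$. Likewise $\Pi_2$ and $\Pi_3$ are within $O(r^\alpha)$ of $E_1^{k}+E_2^{k_2+1}+E_3^{k_3}$ and $E_1^{k}+E_2^{k_2}+E_3^{k_3+1}$. These three hyperplanes are uniformly far apart, so $z_\kk=O(r^\alpha)$. A cyclic shift gives the estimate near $r=1$.
\end{proof}

\begin{prop}\label{prop:pgl}
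For $\rho\in\QQ_n$, the function \eqref{eq:flag} is a Rogers cocycle with $\kappa=\binom{n+1}3\pi^2/6$.
\end{prop}

\begin{proof}
The centralizer of $\rho(\Gamma)$ fixes a generic triple of attracting flags, so it is trivial. Hence $\QQ_n$ is a connected complex manifold \cite{Gol}. The flag $\xi(x)$ is holomorphic in $\rho$: this is clear when $x$ is a fixed point, and follows for all $x$ by uniform approximation. By Lemma \ref{lem:decay}, the branches chosen in \S\ref{ss:flags} are well defined and $\Gamma$-invariant. They are continuous in the quadruple and holomorphic in $\rho$.

Let $\rho_0$ be the composition of $\Gamma\subset\mathrm{PSL}(2,\RR)$ with the irreducible representation. Identify the dual of $\CC^n$ with the binary forms of degree $n-1$. For $\rho_0$, the annihilator of $\xi^k(x)$ consists of the forms vanishing to order at least $k$ at $x$. So distinct points give generic flags. Dividing by the common factor identifies each quotient line $\mathbb P(\CC^n/\sum\xi^{k_i}(x_i))$ with $\mathbb P^1$, in such a way that $\xi^{k_i+1}(x_i)$ goes to $x_i$. In particular $z_\kk=r$ at $\rho_0$.

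For a fixed tuple of points, (R1) and (R2) are holomorphic equations in $\rho$. The real points of $\QQ_n$ form a totally real submanifold of maximal dimension. So it suffices to prove (R1) and (R2) for real $\rho$ near $\rho_0$. Then (R2) is the sum of $\binom{n+1}3$ reflection relations.

For (R1), let $E_0,\dots,E_4$ be the flags of a positive quintuple. For $\kk\in\mathbb Z_{\ge0}^5$ with $|\kk|=n-2$, they give five points on the line $\mathbb P(\RR^n/\sum E_j^{k_j})$. Let $z^i_\kk$ be the cross ratio of the four with index different from $i$. It lies in $(0,1)$ because $\rho$ is near $\rho_0$. The five-term relation gives
\begin{equation}\label{eq:five1}
\sum_i(-1)^i\LL(z^i_\kk)=0 .
\end{equation}
For $|\mathbf j|=n-3$ we get in the same way five points in general position in a projective plane. They lie on a smooth conic, and projection from the $i$-th point identifies this conic with the line of index $\mathbf j+\mathbf e_i$. So the five-term relation on the conic reads
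\begin{equation}\label{eq:five2}
\sum_i(-1)^i\LL(z^i_{\mathbf j+\mathbf e_i})=0 .
\end{equation}
Subtract the sum of all the equations \eqref{eq:five2} from the sum of all the equations \eqref{eq:five1}. The terms which remain are those with $k_i=0$, and this is (R1).

For (R3), take a relatively compact connected open set $V\subset\QQ_n$ containing $\rho$ and $\rho_0$. By Lemma \ref{lem:decay}, for small $r$ we have $|z_\kk|\le Kr^\alpha\le1/2$ throughout $V$. Then $\Li(z_\kk)$ and $\log(1-z_\kk)$ are the principal branches, and both are $O(r^\alpha)$. The holomorphic function $-\log z_\kk$ maps $V$ to the right half-plane and equals $-\log r$ at $\rho_0$. Apply the Schwarz lemma along a fixed finite chain of holomorphic discs in $V$ from $\rho_0$ to $\rho$. This gives $|\log z_\kk|\le K|\log r|$ at $\rho$. Hence $\Lambda_\rho=O(r^\alpha|\log r|)$.
\end{proof}

\subsection{Other split groups}\label{ss:split}

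\begin{prop}\label{prop:split}
There is a function $\Lambda_G$ on positive quadruples of flags of $G$, a finite rational combination of Rogers dilogarithms of $G$-invariant rational functions, with the following property. For each Hitchin representation $\rho$ with limit map $\xi$, the function $\Lambda_\rho=\Lambda_G\circ\xi$ is a Rogers cocycle with $\kappa=I_G\pi^2/6$.
\end{prop}

The function $\Lambda_G$ is a real, symmetrized form of the cluster cocycle of Goncharov and Kislinskyi \cite{GK}. The foldings $B_n\subset D_{n+1}$, $C_n\subset A_{2n-1}$, $F_4\subset E_6$ and $G_2\subset D_4$ preserve the principal $\mathfrak{sl}_2$ and its index. So we may assume that $G$ is simply laced. The limit map of a Hitchin representation takes positive tuples to positive tuples of flags \cite{FG}. It is H\"older continuous, since the representation is Anosov \cite{GW,BCLS}.

Let $\mathsf B_\pm$ be the standard opposite flags. Let $\mathsf x_i$, $\mathsf y_i$ and $\mathsf h_i$ be the simple root subgroups and coroots, and fix a reduced word $(i_1,\dots,i_N)$ for the longest element of the Weyl group. Up to the action of $G$, a positive quadruple of flags has the form
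\begin{equation}\label{eq:normal}
(E_0,E_1,E_2,E_3)=(v_-^{-1}\mathsf B_+,\ \mathsf B_+,\ v_+\mathsf B_-,\ \mathsf B_-),
\end{equation}
where $v_+=\prod_k\mathsf x_{i_k}(s_k)$ and $v_-=\prod_k\mathsf y_{i_k}(t_k)$ with all $s_k,t_k>0$ \cite{FG}. In the product $v_-v_+$, move all the factors $\mathsf x$ to the left, in a fixed order. To do so, use conjugation by the torus, the commutation of $\mathsf x_i$ with $\mathsf y_j$ for $i\ne j$, and the relation
\begin{equation}\label{eq:shuffle}
\mathsf y_i(t)\,\mathsf x_i(s)=\mathsf x_i\Big(\frac s{1+X}\Big)\,\mathsf h_i(1+X)^{-1}\,\mathsf y_i\Big(\frac t{1+X}\Big),\qquad X=st .
\end{equation}
This relation is used once for each pair $(k,l)$ with $i_k=i_l$. The numbers $X$ which occur are invariants of the quadruple. Let $\Lambda_0$ be the sum of $\LL(X/(1+X))$ over them.

A \emph{decoration} of a triangle is a choice of one of its sides and of a reduced word for the longest element. We quote the following results.

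\begin{itemize}
\item[(C1)] Each triangulation of a convex $m$-gon with decorated triangles determines a skew-symmetric cluster Poisson seed. Its variables are positive global coordinates on the space of positive $m$-tuples of flags modulo $G$. The construction commutes with rotations of the polygon \cite{GS}; see also \cite{IO}.
\item[(C2)] A change of decoration of one triangle is realized by a sequence of mutations. The mutated variables are functions of the three flags of that triangle, independent of the rest of the triangulation \cite{GS}.
\item[(C3)] Let a quadrilateral $0123$ of a triangulation have diagonal $13$, and let its two triangles be decorated on the sides $01$ and $23$ by the words used for $v_-$ and $v_+$. The flip to the diagonal $02$, keeping the decorations on these two sides, is realized by a sequence of mutations. The mutated variables are the numbers $X$ in \eqref{eq:shuffle}; see \cite{GS} and \cite[\S3]{SW}. (In the opposite convention, invert all cluster variables.)
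\item[(C4)] If a sequence of mutations returns a seed to itself, up to relabeling, then the sum of $\LL(X/(1+X))$ over the mutated variables is constant on positive points. This is Nakanishi's theorem \cite[Theorem 6.1]{N1}, \cite[Theorem 3.5]{N2}.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:split}]
Any two decorated triangulations $\tau,\tau'$ are joined by mutations, by (C2) and (C3). Let $S(\tau,\tau')$ be the sum of $\LL(X/(1+X))$ along such a sequence. By (C4), it is well defined modulo constants, and
\[
S(\tau,\tau')+S(\tau',\tau'')\equiv S(\tau,\tau'')
\]
modulo constants. Averaging over all decorations gives a function $\bar S$ of pairs of undecorated triangulations with the same additivity.

For a single triangle, let $\psi$ be the average, over all decorations, of the sum $S$ from that decoration to the one on the first side used in (C3). Define $\psi'$ in the same way for the last side. Both are smooth functions of positive triples of flags. Put
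\begin{align*}
\Lambda_G=\Lambda_0&+\psi(E_0,E_1,E_3)-\psi(E_0,E_1,E_2)\\
&+\psi'(E_1,E_2,E_3)-\psi'(E_0,E_2,E_3).
\end{align*}
By (C2) and (C3), the value of $\bar S$ on a flip from $13$ to $02$, in any polygon, is $\Lambda_G(E_0,\dots,E_3)$ modulo constants. Flipping back gives (R2), with a constant $\kappa$ independent of $\rho$. In a pentagon there are two paths of flips
\begin{gather*}
\{14,24\}\to\{02,24\}\to\{02,03\},\\
\{14,24\}\to\{13,14\}\to\{03,13\}\to\{02,03\}.
\end{gather*}
Comparing them shows that $\delta\Lambda_G$ is constant.

We next prove (R3). Let $r$ be small, and use $\Gamma$ to move $(x_1,x_2,x_3)$ into a fixed compact set. Then $x_0$ is within $O(r)$ of $x_1$, so $E_0$ is within $O(r^\alpha)$ of $E_1$. Hence the two terms in $\psi'$ cancel up to $O(r^\alpha)$. So do those in $\psi$, as one sees by normalizing $(x_3,x_0,x_1)$ instead. In \eqref{eq:normal} we may take $v_+$ bounded and $v_-$ within $O(r^\alpha)$ of the identity. The sums $\sum_{i_k=i}s_k$ and $\sum_{i_k=i}t_k$ are the values at $v_+$ and $v_-$ of characters of the unipotent groups. By positivity, $s_k=O(1)$ and $t_k=O(r^\alpha)$ for every $k$. Each use of \eqref{eq:shuffle} then changes the parameters by factors $1+O(r^\alpha)$, so
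\begin{equation}\label{eq:X}
X=s_kt_l\,(1+O(r^\alpha))
\end{equation}
for the pair $(k,l)$. Thus $\Lambda_0=O(r^{\alpha/2})$, and (R3) holds.

Now let $x_0\to x_1$ in the constant $\delta\Lambda_\rho(x_0,\dots,x_4)$. The first two terms cancel in the limit, and the other three tend to $0$. This proves (R1).

It remains to find $\kappa$. Let $\mathsf e,\mathsf f$ be the nilpotent elements of a principal $\mathfrak{sl}_2$-triple, chosen as positive combinations of the Chevalley generators $\mathsf e_i,\mathsf f_i$. Then $I_G=(\mathsf e,\mathsf f)$, for the invariant form with $(\mathsf e_i,\mathsf f_i)=1$. For the Fuchsian representation of the auxiliary metric, $\Lambda_\rho$ is a smooth function of $r$ satisfying the five-term and reflection relations. By Rogers' characterization (see \cite{Kir}), it is a multiple of $\LL(r)$. The terms in $\psi$ and $\psi'$ cancel, since all triples are equivalent. We may take $v_+=\exp\mathsf e$ and $v_-=\exp\big(\frac r{1-r}\mathsf f\big)$, so each $t_l$ is a constant multiple of $r/(1-r)$ and
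\[
\sum_{i_k=i_l}s_kt_l=\frac r{1-r}\,(\mathsf e,\mathsf f).
\]
By \eqref{eq:X}, $\Lambda_\rho\sim-\frac12I_G\,r\log r\sim I_G\LL(r)$ as $r\to0$. So the multiple is $I_G$, and $\kappa=I_G\pi^2/6$.
\end{proof}

\end{document}
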